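\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\kk}{\mathit{KK}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\multialg}[1]{\mathcal{M}(#1)}
\newcommand{\corona}[1]{\mathcal{Q}(#1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fe}{\mathfrak{e}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theor}[thm]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remar}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Strong classification of extensions by a bilateral shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

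\begin{abstract}
We give a short proof of the theorem of Eilers, Restorff and Ruiz that unital
graph $C^{*}$-algebras with exactly one non-trivial ideal are strongly
classified by the six-term exact sequence in $K$-theory, together with its
order and the class of the unit. The proof rests on one observation: an
isomorphism of absorbing extensions whose $\kk$-class is right on the ideal and
on the quotient can be given the right class on the middle algebra by
conjugating it with a bilateral shift.
\end{abstract}

\maketitle

\section{Introduction}

A classification of $C^{*}$-algebras is called strong when every isomorphism of
invariants is induced by an isomorphism of algebras. Elliott's theorem for
AF-algebras and the Kirchberg--Phillips theorem for simple purely infinite
algebras are both of this kind. For extensions of such algebras the invariant is
the six-term exact sequence in $K$-theory, and the first results were not
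strong. R{\o}rdam \cite{Ror97} classified stable essential extensions of UCT
Kirchberg algebras by an argument which controls the induced maps on the ideal
and on the quotient, but not on the middle algebra. His method was carried over
to extensions of mixed type by Eilers, Restorff and Ruiz \cite{ERR09,ERR13}, and
to graph $C^{*}$-algebras by Eilers and Tomforde \cite{ET}. In the purely
infinite case, control of the middle algebra was obtained in \cite{ER,RR} from
Kirchberg's classification of non-simple algebras \cite{Kir}.

The main theorem of Eilers, Restorff and Ruiz in \cite{ERR}, Theorem~5.3 there,
concerns two unital graph $C^{*}$-algebras with exactly one non-trivial ideal.
It says that every isomorphism of their six-term exact sequences which preserves
order and scale is induced by an isomorphism of the algebras. The proof has four
cases, according to the types of the ideal and the quotient. The purely infinite
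case is taken from \cite{RR}. Each of the two mixed cases needs an existence
theorem, a uniqueness theorem and an approximate intertwining, and one of them
also needs semiprojectivity. Since then, Gabe and Ruiz \cite{GR} have classified
unital extensions of UCT Kirchberg algebras by stable AF-algebras using unital
$\mathrm{Ext}$-groups. Eilers, Restorff, Ruiz and S{\o}rensen \cite{ERRS} have
strongly classified all unital graph $C^{*}$-algebras by reduced filtered
$K$-theory, through a long analysis of moves on graphs.

In this paper we prove the main theorem of \cite{ERR}, as
Theorem~\ref{t:main} below, by a single argument for all four cases. After
stabilizing, lift the given isomorphism of invariants to an ideal related
$\kk$-class $x$. R{\o}rdam's argument gives an isomorphism $\psi$ which agrees
with $x$ on the ideal and on the quotient. The error $x-[\psi]$ then comes from
an ordinary $\kk$-class from the quotient to the ideal, that is, from a pair of
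representations $(\rho_{+},\rho_{-})$. The extension absorbs the two-sided sum
\[
\cdots\oplus\rho_{+}\oplus\rho_{+}\oplus\rho_{-}\oplus\rho_{-}\oplus\cdots,
\]
and moving this sum one place to the right turns exactly one $\rho_{-}$ into a
$\rho_{+}$. The shift therefore implements an automorphism which removes the
error. Since $\psi$ is only composed with an automorphism, it remains an
isomorphism, and no uniqueness theorem or intertwining is needed. Nor do we need
semiprojectivity or Kirchberg's non-simple classification. The substantial
results we quote are the two classification theorems named at the start, the
absorption theorem, and the universal coefficient theorem for extensions, all of
which the proof in \cite{ERR} also relies on.

Several ingredients are borrowed. The proof of \cite[Theorem~4.1]{ERR} also
starts from R{\o}rdam's isomorphism and factors the error through the ideal or
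through the quotient. It then adds a homomorphism, which loses surjectivity.
That a $\kk$-class can be represented by a unitary commuting with a
representation modulo the ideal is part of Paschke duality \cite{Pas,Hig,Tho},
and our shift is the familiar Eilenberg swindle for producing such a unitary.
Cuntz pairs and absorption are used to correct the $\kk$-class of a lift by
Schafhauser \cite{Sch} and in \cite{CGSTW}. The passage from stable to unital
algebras follows \cite{ER,RR}. Our contribution is to make the correction by an
automorphism of the extension (Lemma~\ref{l:shift}) and to deduce the lifting
theorem (Theorem~\ref{t:lift}) from it.

\section{Preliminaries}

\subsection{$C^{*}$-algebras over $X_{2}$}

By an \emph{extension} we mean a short exact sequence
\[
\fe:\quad 0\to\fI\overset{\iota}{\to}\fA\overset{\pi}{\to}\fB\to0
\]
of non-zero, separable, nuclear $C^{*}$-algebras. The terms and maps of an
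extension $\fe_{i}$ carry the subscript $i$. A \emph{Kirchberg algebra} is a
separable, nuclear, simple, purely infinite $C^{*}$-algebra, and $\mathcal{N}$
is the bootstrap class of Rosenberg and Schochet.

Let $X_{2}$ be the space $\{1,2\}$ whose only non-trivial open set is $\{2\}$.
A $C^{*}$-algebra over $X_{2}$ is a $C^{*}$-algebra $\fD$ with a distinguished
ideal $\fD[2]$. A homomorphism is \emph{equivariant} if it maps distinguished
ideal into distinguished ideal. We view the terms of $\fe$ as algebras over
$X_{2}$ by setting $\fI[2]=\fA[2]=\fI$ and $\fB[2]=0$. Then $\iota$ and $\pi$
are equivariant.

The group $\kk(X_{2};\fD_{1},\fD_{2})$ is defined like $\kk(\fD_{1},\fD_{2})$,
using only those Kasparov modules $\mathcal{E}$, and homotopies, for which
$\fD_{1}[2]\cdot\mathcal{E}\subseteq\mathcal{E}\cdot\fD_{2}[2]$; see
\cite[Section~3]{MN09}. We write $[\phi]$ for the class of a homomorphism and
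$\times$ for the Kasparov product, so that $[\psi]\times[\phi]=[\phi\circ\psi]$.
The theory is homotopy invariant, and the corner embedding
$\kappa:\fD\to\fD\otimes\K$ has an invertible class. Passing to ideals and to
quotients is functorial, and sends $x\in\kk(X_{2};\fA_{1},\fA_{2})$ to
\[
x_{\fI}\in\kk(\fI_{1},\fI_{2})\qquad\text{and}\qquad
x_{\fB}\in\kk(\fB_{1},\fB_{2}).
\]
We use the same subscripts for the maps induced by an equivariant homomorphism.

We need four formal properties. The first two are read off from the definition.

\begin{itemize}
\item[(K1)] $\kk(X_{2};\fD,\fI)=\kk(\fD,\fI)$ for every separable $\fD$ over
$X_{2}$, since the condition on the modules is vacuous.

\item[(K2)] Passing to quotients is an isomorphism
$\kk(X_{2};\fA_{1},\fB_{2})\to\kk(\fB_{1},\fB_{2})$, since the condition says
that $\fI_{1}$ acts as zero.

\item[(K3)] For every separable $\fD$ over $X_{2}$, the functors
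$\kk(X_{2};\fD,-)$ and $\kk(X_{2};-,\fD)$ take $\fe$ to sequences which are
exact in the middle. This is \cite[Theorem~3.6]{MN09}, as $\fe$ is semi-split by
the Choi--Effros theorem.

\item[(K4)] The class $[\fe]\in\kk^{1}(\fB,\fI)$ of an essential extension is
natural: for $x\in\kk(X_{2};\fA_{1},\fA_{2})$ we have
$[\fe_{1}]\times x_{\fI}=x_{\fB}\times[\fe_{2}]$ \cite[Theorem~3.3]{ERR13}.
\end{itemize}

\subsection{Ideal related $K$-theory}

Let $K_{X_{2}}(\fA)$ denote the six-term exact sequence in $K$-theory of $\fe$.
Each $x\in\kk(X_{2};\fA_{1},\fA_{2})$ induces a morphism $K_{X_{2}}(x)$ of
six-term sequences, and for $x=[\phi]$ this is the usual map $K_{X_{2}}(\phi)$.

\begin{theor}[Bonkat \cite{Bon}, Meyer--Nest \cite{MN12}]\label{t:uct}
If $\fI_{i}$ and $\fB_{i}$ are in $\mathcal{N}$ for $i=1,2$, then every
isomorphism $K_{X_{2}}(\fA_{1})\to K_{X_{2}}(\fA_{2})$ is induced by an
invertible element of $\kk(X_{2};\fA_{1},\fA_{2})$.
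\end{theor}

For the ideal and the quotient we use the following form of the classical
classification theorems.

\begin{theor}[Elliott, Kirchberg--Phillips]\label{t:classical}
Let each of $\fD_{1}$ and $\fD_{2}$ be a non-zero stable AF-algebra or a stable
Kirchberg algebra. If $y\in\kk(\fD_{1},\fD_{2})$ is invertible and $K_{0}(y)$ is
an order isomorphism, then $y$ is the class of an isomorphism.
\end{theor}

\begin{proof}
The positive cone is all of $K_{0}$ for a Kirchberg algebra, but not for a
non-zero AF-algebra. So the two algebras are of the same type. For Kirchberg
algebras the statement is \cite[Theorem~8.4.1]{Ror02}; see also \cite{Phi}. For
AF-algebras it is Elliott's theorem \cite{Ell}, because the universal
coefficient theorem gives
$\kk(\fD_{1},\fD_{2})=\Hom(K_{0}(\fD_{1}),K_{0}(\fD_{2}))$.
\end{proof}

\subsection{Absorbing extensions}

If $\fe$ is essential, we regard $\fA$ as a subalgebra of $\multialg{\fI}$. It
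is the preimage of $\tau(\fB)$, where $\tau:\fB\to\corona{\fI}$ is the Busby
map. The extension is \emph{full} if $\tau(b)$ generates $\corona{\fI}$ as an
ideal for each $b\neq0$.

An essential extension with stable ideal is \emph{absorbing} if adding a trivial
extension does not change its strong unitary equivalence class. Explicitly, for
every homomorphism $\rho:\fB\to\multialg{\fI}$ there are isometries
$t,t'\in\multialg{\fI}$ with $tt^{*}+t't'^{*}=1$ and
\begin{equation}\label{e:absorb}
tat^{*}+t'\rho(\pi(a))t'^{*}-a\in\fI\qquad\text{for all }a\in\fA.
\end{equation}
By Kasparov's theorem, $\kk^{1}(\fB,\fI)$ is the group of strong unitary
equivalence classes of extensions modulo trivial ones
\cite[Sections~15 and~17]{Bla}. Hence two absorbing Busby maps
$\fB\to\corona{\fI}$ with the same class are conjugate by the image of a unitary
in $\multialg{\fI}$.

\begin{theor}\label{t:absorb}
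An essential extension with $\fI$ stable and $\fB$ non-unital is absorbing if
\begin{itemize}
\item[(i)] $\fI\cong\K$ or $\fI$ is a Kirchberg algebra; or
\item[(ii)] $\fI$ is an AF-algebra and the extension is full.
\end{itemize}
\end{theor}

Part (i) consists of the absorption theorems of Voiculescu \cite{Voi} and
Kirchberg (see \cite{EK}), applied to the unitized extension. That extension is
still essential because $\fB$ is non-unital. Part (ii) follows from
\cite[Theorem~2.6]{Gab}, which rests on \cite{EK,KN}, since AF-algebras have the
corona factorization property \cite{Rob}. Only (i) is needed for graph
$C^{*}$-algebras.

\subsection{Cuntz pairs}

A \emph{Cuntz pair} from $\fD$ to $\fI$ is a pair of homomorphisms
$\varphi_{\pm}:\fD\to\multialg{\fI}$ whose difference takes values in $\fI$. Its
class $[\varphi_{+},\varphi_{-}]\in\kk(\fD,\fI)$ is given by the graded module
$\fI\oplus\fI^{\mathrm{op}}$, the action $\varphi_{+}\oplus\varphi_{-}$, and the
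operator interchanging the two summands. The class is additive under direct
sums, and vanishes if $\varphi_{+}=\varphi_{-}$. If $\fI$ is stable, every
element of $\kk(\fD,\fI)$ is the class of a Cuntz pair
\cite[Section~17.6]{Bla}. We record a standard identity in equivariant form.

\begin{lemma}\label{l:difference}
Let $\fe$ be essential, and let $\varphi_{\pm}:\fA\to\fA$ be equivariant
homomorphisms which agree modulo $\fI$. Then
$[\varphi_{+}]-[\varphi_{-}]=[\varphi_{+},\varphi_{-}]\times[\iota]$ in
$\kk(X_{2};\fA,\fA)$.
\end{lemma}

\begin{proof}
Let $\mathcal{E}=\{f\in C([0,1],\fA):f(0)\in\fI\}$, a Hilbert
$C([0,1],\fA)$-module. Multiplication by an element of $\fI$ is a compact
operator on $\mathcal{E}$, with range in $C([0,1],\fI)$. Thus
$\mathcal{E}\oplus\mathcal{E}^{\mathrm{op}}$, with the action
$\varphi_{+}\oplus\varphi_{-}$ and the operator interchanging the summands, is
an equivariant homotopy. At $0$ it represents
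$[\varphi_{+},\varphi_{-}]\times[\iota]$. At $1$ the action is by compact
operators, so the operator can be replaced by $0$, and the class is
$[\varphi_{+}]-[\varphi_{-}]$.
\end{proof}

\subsection{Graph $C^{*}$-algebras}

Graphs are countable, and we use the convention $s_{e}^{*}s_{e}=p_{r(e)}$ and
$s_{e}s_{e}^{*}\leq p_{s(e)}$. The algebra $C^{*}(E)$ is separable, nuclear and
in $\mathcal{N}$. It is unital precisely when $E$ has finitely many vertices. If
it is simple and $E$ has a cycle, then it is purely infinite. See \cite{DT,Rae}
for these facts.

\section{Meta-theorems}

The results of this section make no assumption on the type of the ideal or the
quotient. We first describe the classes which vanish on both, and then realize
them by automorphisms.

\begin{lemma}\label{l:kernel}
Let $d\in\kk(X_{2};\fA_{1},\fA_{2})$ satisfy $d_{\fI}=0$ and $d_{\fB}=0$. Then
$d=[\pi_{1}]\times z\times[\iota_{2}]$ for some $z\in\kk(\fB_{1},\fI_{2})$.
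\end{lemma}

\begin{proof}
Since $d_{\fB}=0$, (K2) gives $d\times[\pi_{2}]=0$. By (K3),
$d=w\times[\iota_{2}]$ for some $w\in\kk(X_{2};\fA_{1},\fI_{2})$. Under (K1),
the element $[\iota_{1}]\times w$ is the restriction of $w$ to ideals, which is
$d_{\fI}=0$. By (K3) again, $w=[\pi_{1}]\times z$ for some $z$ in
$\kk(X_{2};\fB_{1},\fI_{2})=\kk(\fB_{1},\fI_{2})$.
\end{proof}

\begin{lemma}\label{l:shift}
Let $\fe$ be absorbing and let $z\in\kk(\fB,\fI)$. Then there is a unitary
$u\in\multialg{\fI}$, commuting with $\fA$ modulo $\fI$, such that the
automorphism $\theta=\Ad(u)\vert_{\fA}$ satisfies
\[
[\theta]=1+[\pi]\times z\times[\iota]\qquad\text{in }\kk(X_{2};\fA,\fA).
\]
\end{lemma}

\begin{proof}
Write $z=[\rho_{+},\rho_{-}]$. For $n\in\Z$, set $\rho_{n}=\rho_{+}$ if $n<0$
and $\rho_{n}=\rho_{-}$ if $n\geq0$. Since $\fI$ is stable, there are isometries
$s_{n}\in\multialg{\fI}$ with $\sum_{n\in\Z}s_{n}s_{n}^{*}=1$. Here and below,
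sums converge strictly. Apply \eqref{e:absorb} to
$\rho=\sum_{n}s_{n}\rho_{n}(\cdot)s_{n}^{*}$ and set $t_{n}=t's_{n}$. Then the
homomorphism
\[
j(a)=tat^{*}+\sum_{n\in\Z}t_{n}\rho_{n}(\pi(a))t_{n}^{*}
\]
satisfies $j(a)-a\in\fI$ for all $a\in\fA$. So $j$ is an equivariant
endomorphism of $\fA$ with $\pi\circ j=\pi$.

Let $u$ be the bilateral shift
\[
u=tt^{*}+\sum_{n\in\Z}t_{n+1}t_{n}^{*}.
\]
It is a unitary in $\multialg{\fI}$, and
\[
uj(a)u^{*}=tat^{*}+\sum_{n\in\Z}t_{n}\rho_{n-1}(\pi(a))t_{n}^{*}.
\]
This differs from $j(a)$ only in the summand $n=0$, where $\rho_{-}$ has been
replaced by $\rho_{+}$. Hence $u$ commutes with $j(a)$ modulo $\fI$, and
therefore with $a$ modulo $\fI$. So $\theta$ is an equivariant automorphism of
$\fA$ with $\theta_{\fB}=\id$. Moreover, the Cuntz pair $(\theta\circ j,j)$ is
the direct sum of $(\rho_{+}\circ\pi,\rho_{-}\circ\pi)$ and a pair with equal
entries. Its class is thus $[\pi]\times z$, and Lemma~\ref{l:difference} gives
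\begin{equation}\label{e:shift}
[j]\times([\theta]-1)=[\theta\circ j]-[j]=[\pi]\times z\times[\iota].
\end{equation}

It remains to remove $[j]$. The map $\theta_{\fI}$ is implemented by a
multiplier unitary, so its class is $1$. Thus $[\theta]-1$ vanishes on both the
ideal and the quotient, and by Lemma~\ref{l:kernel} it has the form
$[\pi]\times z'\times[\iota]$. Since $[j]\times[\pi]=[\pi]$, the left-hand side
of \eqref{e:shift} equals $[\theta]-1$.
\end{proof}

\begin{theor}[Lifting Theorem]\label{t:lift}
Let $\fe_{1}$ and $\fe_{2}$ be absorbing extensions and let
$x\in\kk(X_{2};\fA_{1},\fA_{2})$. Suppose that $\beta:\fI_{1}\to\fI_{2}$ and
$\gamma:\fB_{1}\to\fB_{2}$ are isomorphisms with $[\beta]=x_{\fI}$ and
$[\gamma]=x_{\fB}$. Then there is an isomorphism $\phi:\fA_{1}\to\fA_{2}$ with
$\phi(\fI_{1})=\fI_{2}$ and $[\phi]=x$ in $\kk(X_{2};\fA_{1},\fA_{2})$.
\end{theor}

\begin{proof}
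We begin with R{\o}rdam's argument \cite{Ror97}. Let $\widetilde{\beta}$ and
$\overline{\beta}$ be the isomorphisms of multiplier algebras and of corona
algebras induced by $\beta$. The Busby maps $\overline{\beta}\circ\tau_{1}$ and
$\tau_{2}\circ\gamma$ from $\fB_{1}$ to $\corona{\fI_{2}}$ are absorbing. Their
classes are $[\fe_{1}]\times x_{\fI}$ and $x_{\fB}\times[\fe_{2}]$, which agree
by (K4). So there is a unitary $w\in\multialg{\fI_{2}}$ whose image
$\overline{w}$ in $\corona{\fI_{2}}$ satisfies
\[
\Ad(\overline{w})\circ\overline{\beta}\circ\tau_{1}=\tau_{2}\circ\gamma.
\]
Consequently $\Ad(w)\circ\widetilde{\beta}$ restricts to an isomorphism
$\psi:\fA_{1}\to\fA_{2}$ with $\psi_{\fI}=\Ad(w)\circ\beta$ and
$\psi_{\fB}=\gamma$.

The class $x-[\psi]$ vanishes on the ideal and on the quotient. By
Lemma~\ref{l:kernel}, it equals $[\pi_{1}]\times z\times[\iota_{2}]$ for some
$z\in\kk(\fB_{1},\fI_{2})$. Apply Lemma~\ref{l:shift} to $\fe_{2}$ and
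$[\gamma^{-1}]\times z$ to get an automorphism $\theta$ of $\fA_{2}$, and set
$\phi=\theta\circ\psi$. Since $\gamma^{-1}\circ\pi_{2}\circ\psi=\pi_{1}$,
\[
[\phi]=[\psi]+[\psi]\times[\pi_{2}]\times[\gamma^{-1}]\times z\times[\iota_{2}]
=[\psi]+[\pi_{1}]\times z\times[\iota_{2}]=x.\qedhere
\]
\end{proof}

\section{Classification results}

We now apply Theorem~\ref{t:lift} to extensions of AF-algebras and Kirchberg
algebras, first after stabilization and then in the unital case.

\begin{defin}
An extension $\fe$ is \emph{admissible} if it is essential, $\fB$ is an
AF-algebra or a Kirchberg algebra, and one of the following holds:
\begin{itemize}
\item[(i)] $\fI\otimes\K\cong\K$ or $\fI$ is a Kirchberg algebra;
\item[(ii)] $\fI$ is an AF-algebra and $\fe\otimes\K$ is full.
\end{itemize}
A class $x\in\kk(X_{2};\fA_{1},\fA_{2})$ is an \emph{ordered equivalence} if it
is invertible and $K_{0}(x_{\fI})$ and $K_{0}(x_{\fB})$ are order isomorphisms.
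\end{defin}

\subsection{Strong classification of stable extensions}

\begin{theor}\label{t:stable}
Let $\fe_{1}$ and $\fe_{2}$ be admissible, and let
$x\in\kk(X_{2};\fA_{1},\fA_{2})$ be an ordered equivalence. Then there is an
isomorphism $\Phi:\fA_{1}\otimes\K\to\fA_{2}\otimes\K$, mapping
$\fI_{1}\otimes\K$ onto $\fI_{2}\otimes\K$, such that
$[\kappa_{1}]\times[\Phi]=x\times[\kappa_{2}]$.
\end{theor}

\begin{proof}
The extensions $\fe_{i}\otimes\K$ are essential, with stable ideals and
non-unital quotients. By Theorem~\ref{t:absorb} they are absorbing. Set
$y=[\kappa_{1}]^{-1}\times x\times[\kappa_{2}]$. By Theorem~\ref{t:classical},
$y_{\fI}$ and $y_{\fB}$ are classes of isomorphisms. Now apply
Theorem~\ref{t:lift} to $y$.
\end{proof}

\subsection{Unital classification}

To cut down to the unit we need a cancellation property. Such results are well
known (cf.\ \cite{AGOP} and \cite[Lemma~3.15]{ERR14}), and we include a direct
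proof. We use three standard facts about an algebra $\fD$ which is AF or
Kirchberg; for the latter see \cite{Cun} and \cite[Section~4.1]{Ror02}.
\begin{itemize}
\item[(a)] Every hereditary subalgebra of $\fD$ has an approximate unit of
projections.
\item[(b)] Non-zero projections in $\fD$ with the same $K_{0}$-class are
Murray--von Neumann equivalent.
\item[(c)] If $p\in\fD$ is a non-zero projection, then every element of
$K_{1}(\fD)$ is represented by a unitary in $p\fD p$.
\end{itemize}

\begin{lemma}\label{l:cancel}
Let $\fe$ be essential, with each of $\fI$ and $\fB$ an AF-algebra or a
Kirchberg algebra. If $p,q\in\fA\setminus\fI$ are projections with $[p]=[q]$ in
$K_{0}(\fA)$, then $p$ and $q$ are Murray--von Neumann equivalent.
\end{lemma}

\begin{proof}
By (b), there is $y\in q\fA p$ with $\pi(y^{*}y)=\pi(p)$ and
$\pi(yy^{*})=\pi(q)$. By (a), there is a projection $e\in p\fI p$ with
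$\|(p-e)(p-y^{*}y)(p-e)\|<1$. Set $p'=p-e$. Then $h=p'y^{*}yp'$ is invertible in
$p'\fA p'$, and $v=yh^{-1/2}$ is a partial isometry in $q\fA p$ which lifts
$\pi(y)$. Its defect projections
\[
e=p-v^{*}v\qquad\text{and}\qquad f=q-vv^{*}
\]
lie in $\fI$. It suffices to modify $v$ so that they become equivalent.

Since $[p]=[q]$, the element $[f]-[e]$ of $K_{0}(\fI)$ vanishes in $K_{0}(\fA)$.
By exactness and (c), it equals $\partial[w]$ for a unitary $w$ in
$\pi(p)\fB\pi(p)$, where $\partial$ is the index map. As in the first paragraph,
lift $w$ to a partial isometry $r\in p'\fA p'$. Then
$\partial[w]=[p'-r^{*}r]-[p'-rr^{*}]$. The defect projections of $vr$ are
\[
e+(p'-r^{*}r)\qquad\text{and}\qquad f+v(p'-rr^{*})v^{*},
\]
and these have the same class in $K_{0}(\fI)$. Replacing $v$ by $vr$, we may
assume that $[e]=[f]$ in $K_{0}(\fI)$.

Finally, $v^{*}v\neq0$ and $\fI$ is essential, so by (a) there is a non-zero
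projection $g\in\fI$ with $g\leq v^{*}v$. The defect projections of $v-vg$ are
$e+g$ and $f+vgv^{*}$. They are non-zero and have the same class, so they are
equivalent by (b).
\end{proof}

\begin{theor}\label{t:unital}
Let $\fe_{1}$ and $\fe_{2}$ be admissible, with $\fA_{1}$ and $\fA_{2}$ unital.
Let $x\in\kk(X_{2};\fA_{1},\fA_{2})$ be an ordered equivalence which maps
$[1_{\fA_{1}}]$ to $[1_{\fA_{2}}]$. Then there is an isomorphism
$\phi:\fA_{1}\to\fA_{2}$ with $\phi(\fI_{1})=\fI_{2}$ and $[\phi]=x$.
\end{theor}

\begin{proof}
Take $\Phi$ from Theorem~\ref{t:stable}. The projections $p=\Phi(\kappa_{1}(1))$
and $q=\kappa_{2}(1)$ lie outside $\fI_{2}\otimes\K$ and have the same class in
$K_{0}(\fA_{2}\otimes\K)$. By Lemma~\ref{l:cancel}, there is
$v\in\fA_{2}\otimes\K$ with $v^{*}v=p$ and $vv^{*}=q$. The maps
$\Phi\circ\kappa_{1}$ and $\kappa_{2}$ are isomorphisms onto the corners of
$\fA_{2}\otimes\K$ given by $p$ and $q$. Hence the formula
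\[
\kappa_{2}(\phi(a))=v\,\Phi(\kappa_{1}(a))\,v^{*}
\]
defines an isomorphism $\phi:\fA_{1}\to\fA_{2}$ with $\phi(\fI_{1})=\fI_{2}$.

For $0\leq s\leq\pi/2$, let $V_{s}$ be the column with entries $(\cos s)p$ and
$(\sin s)v$. Then $V_{s}^{*}V_{s}=p$, and
$a\mapsto V_{s}\Phi(\kappa_{1}(a))V_{s}^{*}$ is an equivariant homotopy from
$(\Phi\circ\kappa_{1})\oplus0$ to $0\oplus(\kappa_{2}\circ\phi)$. Therefore
$[\phi]\times[\kappa_{2}]=[\kappa_{1}]\times[\Phi]=x\times[\kappa_{2}]$, and so
$[\phi]=x$.
\end{proof}

\begin{remar}
Theorem~\ref{t:stable} contains \cite[Theorem~4.7]{ERR}, and realizes the class
in $\kk(X_{2})$ itself, where that theorem realizes its images in $\mathit{KL}$
and in $K$-theory. Theorems~\ref{t:stable} and~\ref{t:unital} also show that the
semiprojectivity hypothesis of \cite[Corollary~4.17]{ERR} can be dropped.
\end{remar}

\section{Applications}

\subsection{Unital graph $C^{*}$-algebras with exactly one non-trivial ideal}

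A $C^{*}$-algebra with exactly one non-trivial ideal is viewed as an algebra
over $X_{2}$ by distinguishing that ideal. These are the \emph{tight}
$C^{*}$-algebras over $X_{2}$ of \cite{ERR}.

\begin{lemma}\label{l:graph}
Let $E$ be a graph with finitely many vertices such that $C^{*}(E)$ has exactly
one non-trivial ideal $\fI$. Then $0\to\fI\to C^{*}(E)\to\fB\to0$ is admissible,
and $\fI$ and $\fB$ are in $\mathcal{N}$.
\end{lemma}

\begin{proof}
Both $\fI$ and $\fB$ are simple, and $\fI$ is essential because every non-zero
ideal contains it. Being unique, $\fI$ is gauge-invariant. By the
gauge-invariant uniqueness theorem, the saturated hereditary set
$H=\{v\in E^{0}:p_{v}\in\fI\}$ is non-empty. As $\fI$ is simple, it is generated
by $\{p_{v}:v\in H\}$. By \cite[Proposition~3.4]{BHRS}, $\fI$ is stably
isomorphic to the $C^{*}$-algebra of the subgraph $(H,s^{-1}(H))$, and $\fB$ is
the $C^{*}$-algebra of a graph with at most $2|E^{0}\setminus H|$ vertices.

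So each of $\fI$ and $\fB$ is stably isomorphic to a simple algebra $C^{*}(F)$,
where $F$ has finitely many vertices. In particular both are in $\mathcal{N}$.
If $F$ has a cycle, then $C^{*}(F)$ is a Kirchberg algebra. Otherwise $F$ has a
sink $w$. Then $p_{w}C^{*}(F)p_{w}=\C p_{w}$, and simplicity gives
$C^{*}(F)\otimes\K\cong\K$.
\end{proof}

\begin{theor}[cf.\ {\cite[Theorem~5.3]{ERR}}]\label{t:main}
Let $E_{1}$ and $E_{2}$ be graphs with finitely many vertices such that each
$C^{*}(E_{i})$ has exactly one non-trivial ideal. Let
\[
\alpha:K_{X_{2}}(C^{*}(E_{1}))\to K_{X_{2}}(C^{*}(E_{2}))
\]
be an isomorphism which is an order isomorphism on the $K_{0}$-groups of the
ideals and of the quotients, and which maps $[1_{C^{*}(E_{1})}]$ to
$[1_{C^{*}(E_{2})}]$. Then there is an isomorphism
$\phi:C^{*}(E_{1})\to C^{*}(E_{2})$ with $K_{X_{2}}(\phi)=\alpha$.
\end{theor}

\begin{proof}
By Lemma~\ref{l:graph} and Theorem~\ref{t:uct}, both extensions are admissible
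and $\alpha=K_{X_{2}}(x)$ for an invertible element $x$. The hypotheses on
$\alpha$ say that $x$ is an ordered equivalence which preserves the class of the
unit. Theorem~\ref{t:unital} gives an isomorphism $\phi$ with $[\phi]=x$, and
then $K_{X_{2}}(\phi)=\alpha$.
\end{proof}

\begin{remar}
In \cite[Theorem~5.3]{ERR}, $\alpha$ is assumed to preserve the order and the
scale of all three $K_{0}$-groups, which implies the hypotheses above.
Conversely, an isomorphism of the algebras preserves the unique ideal and
induces such an $\alpha$. So Theorem~\ref{t:main} also gives the unital case of
\cite[Corollary~5.4]{ERR}. The non-unital case of that corollary is quoted there
from \cite[Theorem~4.9]{ERR14}. It is false as stated, by an example of Ruiz
\cite[Section~4]{Gab}.
\end{remar}

\end{document}
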